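\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Companion matrices and the conjugation representation]{Companion matrices and the conjugation representation of $\GL_2$ and $\SL_2$ over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
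Let $G$ be $\GL_2$ or $\SL_2$ over a finite quotient of a discrete valuation ring. Monteiro and Stasinski showed that every irreducible representation of $G$ with trivial central character occurs in the conjugation representation, provided that the residue characteristic is odd or $G=\SL_2(\Z/2^n)$. This settled a question of Hain and Tiep. We give a short proof, based on summing over the centralisers of all companion matrices with a given determinant. The proof needs no construction of representations of $G$, and it also covers all the remaining cases in residue characteristic~$2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite group $G$ permutes its own elements by conjugation, and the resulting complex representation is called the \emph{conjugation representation} of $G$. The centre of $G$ acts trivially on it. Roth \cite{Roth} conjectured that this is the only obstruction for an irreducible representation to be a constituent. The conjecture is false in general, as Formanek \cite{Formanek} showed, but it holds for many families of groups. For the finite simple groups of Lie type, Heide, Saxl, Tiep and Zalesski \cite{HSTZ} proved it apart from one family of unitary groups, where it fails.

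The case of $\SL_2(\Z/p^n)$ came up in Hain's work \cite{Hain} on iterated Shimura integrals. Tiep \cite{Tiep} settled it for $p\geq5$, and Monteiro and Stasinski \cite{MS} for all $p$. More generally, let $\cO$ be a discrete valuation ring with maximal ideal $\mfp$ and finite residue field $\F_q$ of characteristic $p$, and put $\cO_n=\cO/\mfp^n$. The main theorems of \cite{MS} say that every irreducible representation that is trivial on the centre occurs in the conjugation representation for
\begin{enumerate}
\item $\GL_2(\cO_n)$ and $\SL_2(\cO_n)$, when $p$ is odd \cite[Section~6.4]{MS};
\item $\SL_2(\cO_n)$, when $q=2$ and $\mfp=2\cO$ \cite[Section~8.3]{MS}.
\end{enumerate}
In this paper we prove the same statement for $\GL_2(\cO_n)$ and $\SL_2(\cO_n)$ with no condition on $\cO$ (Theorem~\ref{thm:main}). This contains both results. It also includes the cases left open in \cite{MS}, namely $\GL_2$ with $p=2$, and $\SL_2$ with $p=2$ over a ramified ring or a larger residue field.

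As in \cite{Tiep} and \cite{MS}, we look for a non-zero vector fixed by a centraliser. The proof in \cite{MS} attaches a matrix to each regular representation and uses it to choose a suitable centraliser. This requires Heisenberg lifts and separate arguments according to the parity of the level, the valuation of a determinant and, for $p=2$, three normal forms. The special elements of \cite[Section~5]{MS} are conjugate to companion matrices, so we use centralisers of the same kind. The difference is that we sum over all of them instead of choosing one, and the case distinctions just listed then disappear.

Two ingredients have earlier sources. The reduction in Lemma~\ref{lem:reduction} combines \cite[Lemmas~3 and~4]{Tiep} with the passage from $\SL_2$ to $\GL_2$ in \cite[Lemma~2.4 and Section~8]{MS}. The count in Lemma~\ref{lem:count} is modelled on the classical group algebra relation given by a partition of a group into subgroups (see, e.g., \cite{KR}). No result of these papers is assumed. We use only Schur's lemma, Frobenius reciprocity, Clifford's theorem and the character tables of $S_3$ and $S_4$.

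\subsection{Notation}
Fix $n\geq1$ and let $G$ be $\GL_2(\cO_n)$ or $\SL_2(\cO_n)$. For $1\leq r\leq n$, let $G_r$ be $\GL_2(\cO_r)$ or $\SL_2(\cO_r)$ accordingly, and let
\[
\Gamma_r=\PGL_2(\cO_r)=\GL_2(\cO_r)/\cO_r^\times .
\]
Elements of $\Gamma_r$ are written as matrices, and the image of $\mfp$ in $\cO_r$ is again denoted by $\mfp$. For $g\in\GL_2(\cO_r)$, we write $C(g)$ for the image in $\Gamma_r$ of the centraliser of $g$ in $\GL_2(\cO_r)$. Put
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
u^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
w_\delta=\begin{pmatrix}0&\delta\\1&0\end{pmatrix},\qquad w=w_1,
\]
where $x\in\cO_r$ and $\delta\in\cO_r^\times$. We need the following subgroups of $\Gamma_r$:
\[
T=\{\diag(x,1)\mid x\in\cO_r^\times\},\qquad
D=\{\diag(x,1)\in T\mid x-1\in\mfp^{r-1}\},
\]
and the image $K$ of $I+\mfp\M_2(\cO_r)$, which is normal. Note that $D=T$ when $r=1$, and that $D$ has order $q$ and commutes with $K$ when $r\geq2$. In $\Gamma_r$ we have $w_\delta^2=1$, and $wsw^{-1}=s^{-1}$ for $s\in T$.

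For a representation $(\rho,V)$ of $\Gamma_r$, we write
\[
V=V^D\oplus W,
\]
where $V^D$ is the space of $D$-fixed vectors and $W$ is the sum of the eigenspaces for the non-trivial characters of $D$. Both summands are stable under $T$ and $K$.

\subsection{Outline of the proof}
A counterexample gives an irreducible representation $V$ of some $\Gamma_r$ in which no $C(g)$, $g\in G_r$, fixes a non-zero vector. We add up the elements of all the groups $C(g)$, where $g$ runs through the companion matrices of determinant $1$. On $W$, this sum acts as $|\cO_r|$ plus a multiple of $w$. Since the sum acts as zero, $w$ is a scalar on $W$. But $w$ inverts $D$. For $p$ odd and $r\geq2$ this forces $W=0$, so that $V$ factors through $\Gamma_{r-1}$. For $p=2$ we apply the same identity once more, changing the determinant for $\GL_2$ and twisting $V$ by a quadratic character for $\SL_2$.

\section{Preliminary lemmas}

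We say that a representation of $\Gamma_r$ \emph{lies above} an irreducible representation $\sigma$ of $G$ if its pull-back along $G\to\Gamma_r$ contains $\sigma$.

\begin{lem}\label{lem:reduction}
Let $\sigma$ be an irreducible representation of $G$ that does not occur in the conjugation representation, and let $V$ be an irreducible representation of $\Gamma_r$ lying above $\sigma$. Then $V^{C(g)}=0$ for all $g\in G_r$.
\end{lem}

\begin{proof}
Regard $V$ as an irreducible representation of $\GL_2(\cO_n)$. By Clifford's theorem, the irreducible constituents of its restriction to the normal subgroup $G$ are conjugates of $\sigma$. The conjugation representation has character $h\mapsto|C_G(h)|$, which is invariant under automorphisms of $G$, so it contains none of these constituents.

Let $\hat g\in G$ be a lift of $g$. The conjugacy class of $\hat g$ spans the subrepresentation $\Ind_{C_G(\hat g)}^G\mathbf 1$ of the conjugation representation. Hence $V^{C_G(\hat g)}=0$, by Frobenius reciprocity. Since $C_G(\hat g)$ maps into $C(g)$, the lemma follows.
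\end{proof}

\begin{lem}\label{lem:normal}
Let $r\geq2$ and let $N$ be a normal subgroup of $\Gamma_r$.
\begin{enumerate}
\item If $D\subseteq N$, then $N$ contains the kernel of $\Gamma_r\to\Gamma_{r-1}$.
\item If $[w,K]\subseteq N$, then $N$ contains the image of every $A\in\SL_2(\cO_r)$ with $A\equiv I\bmod\mfp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\pi$ generate $\mfp$. The kernel is the image of the homomorphism $\M_2(\F_q)\to\Gamma_r$, $X\mapsto I+\pi^{r-1}X$, which is compatible with conjugation. In terms of the matrix units $E_{ij}$, the group $D$ is the image of $\F_qE_{11}$. The rank one idempotents $E_{11}$, $E_{22}$, $E_{11}+E_{12}$ and $E_{11}+E_{21}$ are conjugate to each other and span $\M_2(\F_q)$, so the conjugates of $D$ generate the kernel.

(2) The matrix $y=\smat{1}{1}{0}{-1}$ interchanges the basis vectors $\binom01$ and $\binom1{-1}$, so it is conjugate to $w$. As $K$ and $N$ are normal, $[y,K]\subseteq N$. Thus, for $x\in\mfp$ and $k=\diag(1-x,1)$, the group $N$ contains $kyk^{-1}y^{-1}=u(x)$. It therefore also contains the conjugates $u^-(x)$ and
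\begin{equation}\label{eq:special}
u(1)u^-(x)u(-1)=\begin{pmatrix}1+x&-x\\x&1-x\end{pmatrix}.
\end{equation}
Any $A=\smat abcd$ as in the statement factorises as
\[
A=u^-(c/a)\diag(a,a^{-1})\,u(b/a),
\]
and the outer factors lie in $N$. Taking $A$ to be \eqref{eq:special} shows that $\diag(a,a^{-1})\in N$ for all $a\in1+\mfp$. Hence every such $A$ lies in $N$.
\end{proof}

\section{Companion matrices and their centralisers}

In this section $r\geq1$ is arbitrary. Fix $\delta\in\cO_r^\times$ and consider the companion matrices of determinant $\delta$,
\[
g_t=\begin{pmatrix}t&-\delta\\1&0\end{pmatrix},\qquad t\in\cO_r.
\]
Comparing the entries of $hg_t$ and $g_th$, we find that
\begin{equation}\label{eq:centraliser}
h=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in C(g_t)
\quad\Longleftrightarrow\quad
b+\delta c=0\ \text{ and }\ a-d=tc .
\end{equation}
Let $\Pi\subseteq\Gamma_r$ be the set defined by the first equation, $b+\delta c=0$. Write $1_X$ for the indicator function of a set $X$, and define a function on $\Gamma_r$ by
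\[
F=\sum_{t\in\cO_r}1_{C(g_t)}-1_\Pi-|\cO_r|\cdot1_{\{1\}}.
\]

\begin{lem}\label{lem:count}
We have $F(hs)=F(h)$ for all $h\in\Gamma_r$ and $s\in D$.
\end{lem}

\begin{proof}
Let $h=\smat abcd$. If $h\notin\Pi$, then all the terms of $F(h)$ vanish. If $h\in\Pi$ and $c$ is a unit, then $h\neq1$ and exactly one $t$ satisfies \eqref{eq:centraliser}, so again $F(h)=0$. Thus $F$ is supported on $\Pi_0=\{h\in\Pi\mid c\in\mfp\}$.

Let $h\in\Pi_0$ and $s=\diag(x,1)\in D$. Since $c(x-1)\in\mfp^r=0$, we have
\[
hs=\begin{pmatrix}ax&b\\c&d\end{pmatrix}\in\Pi_0 .
\]
So $\Pi_0$ is a union of cosets of $D$, and it remains to compare $F(h)$ and $F(hs)$ for $h\in\Pi_0$.

If $c\neq0$, then $ax-a\in\mfp^{r-1}\subseteq c\,\cO_r$. Hence the equations $a-d=tc$ and $ax-d=tc$ have equally many solutions $t$. Neither $h$ nor $hs$ is $1$, so $F(hs)=F(h)$.

If $c=0$, then $b=0$, so $h$ and $hs$ lie in $T$. By \eqref{eq:centraliser}, an element of $T$ lies in all the $C(g_t)$ if it is $1$, and in none of them otherwise. Thus $F=-1$ on all of $T$.
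\end{proof}

\begin{prop}\label{prop:key}
Let $(\rho,V)$ be an irreducible representation of $\Gamma_r$ such that $V^{C(g)}=0$ for all $g\in G_r$. Then there is a scalar $\varepsilon$ such that
\[
\rho(w_\delta)v=\varepsilon v\qquad\text{for all }v\in W\text{ and }\delta\in\det(G_r).
\]
In particular, $s^2$ acts trivially on $W$ for every $s\in T$.
\end{prop}

\begin{proof}
We may assume that $W\neq0$. The set $J\subseteq\Gamma_r$ of elements represented by matrices of trace $0$ is stable under conjugation. By Schur's lemma, $\sum_{h\in J}\rho(h)$ is therefore a scalar $\omega$.

Let $\delta\in\det(G_r)$. Since $\smat abcd w_\delta$ has trace $b+\delta c$ and $w_\delta^2=1$ in $\Gamma_r$, we have $\Pi=Jw_\delta$. Moreover, $g_t\in G_r$, so the operator $\sum_{h\in C(g_t)}\rho(h)$, whose image lies in $V^{C(g_t)}$, is zero for every $t$. Consequently
\[
L:=\sum_{h\in\Gamma_r}F(h)\rho(h)=-\omega\rho(w_\delta)-|\cO_r|\cdot\mathrm{id}_V .
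\]
By Lemma~\ref{lem:count}, $L\rho(s)=L$ for all $s\in D$. Hence $L$ annihilates every eigenvector for a non-trivial character of $D$, that is,
\[
\omega\rho(w_\delta)v=-|\cO_r|\,v\qquad\text{for all }v\in W.
\]
Thus $\omega\neq0$, and $\varepsilon=-|\cO_r|/\omega$, which does not depend on $\delta$, has the required property.

Finally, $W$ is $T$-stable and $w$ acts on it as a scalar, so $s$ and $wsw^{-1}=s^{-1}$ act in the same way on $W$, for every $s\in T$.
\end{proof}

\section{The main theorem}

We begin with the case of the residue field.

\begin{lem}\label{lem:field}
For every irreducible representation $(\rho,V)$ of $\Gamma_1=\PGL_2(\F_q)$, there is a $g\in G_1$ such that $V^{C(g)}\neq0$.
\end{lem}

\begin{proof}
We have $u(1)\in G_1$ and $C(u(1))=U:=\{u(x)\mid x\in\F_q\}$.

Let $q\geq4$ and suppose that the assertion fails. By Proposition~\ref{prop:key}, the squares in $T$ act trivially on $W$, and hence on $V=V^T\oplus W$. Choose $a\in\F_q^\times$ with $a^2\neq1$. Then $\Ker\rho$ contains $s=\diag(a^2,1)$, and so it contains $su(x)s^{-1}u(x)^{-1}=u((a^2-1)x)$ for all $x$. Thus $V^U=V$, a contradiction.

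Let $q\leq3$. The action on the projective line identifies $\Gamma_1$ with $S_{q+1}$, and $U$ is generated by a $q$-cycle. The only irreducible representations without a non-zero $U$-fixed vector are the sign representation of $S_3$ and the two-dimensional representation of $S_4$. In both, a $(q+1)$-cycle fixes a non-zero vector. Take $g\in\SL_2(\F_q)$ of trace $1$ if $q=2$, and of trace $0$ if $q=3$. Its characteristic polynomial is irreducible, so $C(g)\cong\F_{q^2}^\times/\F_q^\times$ is generated by a $(q+1)$-cycle, as required.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cO$ be a discrete valuation ring with finite residue field, let $n\geq1$, and let $G=\GL_2(\cO_n)$ or $G=\SL_2(\cO_n)$. Then every irreducible representation of $G$ that is trivial on the centre occurs in the conjugation representation of $G$.
\end{thm}

\begin{proof}
Suppose that $\sigma$ is a counterexample. The kernel of $G\to\Gamma_n$ is central, so $\sigma$ is a representation of a subgroup of $\Gamma_n$. By Frobenius reciprocity, some irreducible representation of $\Gamma_n$ lies above $\sigma$. Let $r\geq1$ be minimal such that $\Gamma_r$ has an irreducible representation $(\rho,V)$ lying above $\sigma$.

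By Lemma~\ref{lem:reduction}, $V^{C(g)}=0$ for all $g\in G_r$. Thus Proposition~\ref{prop:key} applies to $\rho$, and $r\geq2$ by Lemma~\ref{lem:field}. Moreover $W\neq0$, since otherwise $D\subseteq\Ker\rho$ and $\rho$ would factor through $\Gamma_{r-1}$, by Lemma~\ref{lem:normal}\,(1). We derive a contradiction in each of the following cases.

\smallskip
\emph{The case when $p$ is odd.} The group $D$ has odd order, so each of its elements is a square. By Proposition~\ref{prop:key}, $D$ acts trivially on $W$, which contradicts $W\neq0$.

\smallskip
\emph{The case $G=\GL_2(\cO_n)$ with $p=2$.} By Proposition~\ref{prop:key}, the element $w_\delta w^{-1}=\diag(\delta,1)$ acts trivially on $W$ for every $\delta\in\cO_r^\times$. Again $D$ acts trivially on $W$, a contradiction.

\smallskip
\emph{The case $G=\SL_2(\cO_n)$ with $p=2$.} Choose a $T$-eigenvector in $W$, on which $\diag(x,1)$ acts by $\theta(x)$, say. The character $\theta$ of $\cO_r^\times$ is non-trivial on $1+\mfp^{r-1}$, and $\theta^2=1$ by Proposition~\ref{prop:key}. Hence $\theta\circ\det$ is a well-defined character of $\Gamma_r$, and
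\[
\rho'=(\theta\circ\det)\otimes\rho
\]
is an irreducible representation of $\Gamma_r$ on $V$ with the same pull-back to $G$ as $\rho$. So Lemma~\ref{lem:reduction} and Proposition~\ref{prop:key} apply to $\rho'$ as well. On the space $V^D$ of vectors fixed by $\rho(D)$, the group $D$ acts under $\rho'$ by the non-trivial character $\theta\circ\det$. It follows that $\rho'(w)=\theta(-1)\rho(w)$ is a scalar on $V^D$.

Thus $\rho(w)$ is a scalar on each of $V^D$ and $W$. Both spaces are $K$-stable, so $[w,K]\subseteq\Ker\rho$. By Lemma~\ref{lem:normal}\,(2), $\sigma$ factors through $\SL_2(\F_q)$. Since $q$ is even, the natural map $\SL_2(\F_q)\to\Gamma_1$ is an isomorphism. Hence an irreducible representation of $\Gamma_1$ lies above $\sigma$, contradicting the minimality of $r\geq2$.
\end{proof}

\end{document}
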